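\documentclass{article}
\usepackage{amsmath,amssymb}

\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\p}{\partial}
\newcommand{\ve}{\varepsilon}
\newcommand{\CC}{\mathcal{C}}

\begin{document}

\title{Large traversable wormholes from Alfv\'en waves\\ at critical coupling}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The throat of a magnetically charged black hole carries many light Alfv\'en wave modes. Iqbal and Ross estimated that their Casimir energy can only support wormholes of radius below $10^{-21}$ m. We study this energy for an arbitrary coupling between the two mouths, and show that the restriction is a property of the coupling. It holds, up to a logarithm, for every passive exterior. There is however a local and stable critical coupling, at which a scalar of dimension $1<\Delta<7/6$ in a throat of length $\ell$ has Casimir energy $-(7-6\Delta)/8\ell$. In the same free-field approximation, this gives stable wormholes with radii up to about a kilometre. The coupling is very finely tuned and the wormholes are extremely long. A sum rule shows that no other exterior can shorten them by more than a factor of about fifty.
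\end{abstract}

\section{Introduction}

The near-horizon region of a magnetically charged black hole is a good place to look for negative energy. In \cite{MMP}, two such regions were joined into a traversable wormhole, held open by the Casimir energy of massless charged fermions circulating along the field lines. The charged fermions in our universe are massive, and the Standard Model solutions found there are microscopic. Larger wormholes were obtained in \cite{MM} by introducing a dark sector.

Iqbal and Ross \cite{IR} asked whether the fermions could be replaced by the Alfv\'en waves of force-free electrodynamics (FFE), which remain light for much larger black holes. These behave as scalars on AdS$_2$ with dimension $\Delta$ slightly greater than one. A weak double-trace coupling between the boundaries, of the type used in \cite{GJW,MQ}, then gives a Casimir energy that decays too quickly with the length of the throat to stabilize it. For periodic boundary conditions they estimated that a solution needs a throat radius $R<10^{-21}$ m. They left open whether a variant of the construction could give a large stable wormhole.

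It has since been shown that higher-derivative corrections cannot replace the Casimir energy \cite{KMY}. The fermionic wormhole has been tested against quantum energy inequalities \cite{FKK,Kontou}, and its scattering and perturbations have been analysed \cite{FFT,Sad1,Sad2}. As far as we know, the question raised in \cite{IR} has not been answered.

In this paper we answer it within the approximation of \cite{IR}, where the modes are free fields on AdS$_2$ whose stress tensor controls the size of the sphere. Short-distance physics enters through one number, the permittivity $\ve\gg1$ of the vacuum along the field lines. The new ingredient is that we allow the exterior of the throat to be arbitrary, and treat its coupling to the throat exactly. We find a critical coupling which undoes the effect of the small Alfv\'en mass, and supports a stable wormhole of length
\be \label{main}
\ell\simeq\frac{864}{5}\,\frac{R^3}{G\ve}.
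\ee
With the QED value of $\ve$, the solution is semiclassical for $R$ up to about a kilometre, some twenty-four orders of magnitude beyond the limit of \cite{IR}.

We also prove two bounds, which show that the unattractive features of this solution cannot be removed. First, no passive exterior supports a large wormhole, stable or otherwise. This turns the estimate of \cite{IR} into an inequality that does not depend on how the region between the mouths is modelled. Second, every exterior in its ground state gives $\ell\gtrsim 10R^3/3G\ve$, so \eqref{main} is optimal up to a constant factor. These lengths far exceed the Hubble radius, and we know of no material that would supply the critical coupling. We are therefore not proposing an object that could be built in our universe.

In the next section we find the spectrum in the throat, including the mixing of Alfv\'en waves with gravitons. In Section \ref{geom} we reduce the Einstein equations to one condition on the null energy, and in Section \ref{cas} we evaluate this energy for a general exterior. The two bounds are derived in Section \ref{bounds}. Finally, in Section \ref{crit} we construct the critical wormhole and discuss its limitations.

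\section{Force-free electrodynamics in the throat}

Consider AdS$_2\times S^2$ with $Q$ units of magnetic flux. Both factors have radius $R$, and
\be
R^2=\frac{\pi GQ^2}{g^2},\qquad B=\frac{Q}{2R^2},
\ee
where $g$ is the gauge coupling. In FFE the component $E_\parallel$ of the electric field along the magnetic field is screened completely. If the charge carriers have a mass $m$, then on scales longer than $1/m$ the screening is that of a dielectric. We therefore describe the fluctuations by
\be \label{action}
S=\int d^4x\sqrt{-g}\left(\frac{\mathcal R}{16\pi G}-\frac{F^2}{4g^2}+\frac{\ve-1}{2g^2}E_\parallel^2\right),\qquad \ve\geq1 .
\ee
The remaining effects of vacuum polarization are of relative order $g^2$ once $g$ is taken to be the running coupling, and we neglect them.

Without gravity, the Alfv\'en wave has a two-dimensional mass $m_{\rm eff}^2=k_\perp^2/\ve$, and FFE is the limit $\ve\to\infty$. The completion \cite{Gralla} used in \cite{IR} corresponds to $\ve\simeq g^2B/16\pi^2m^2$. One-loop QED in a strong field gives \cite{HH}
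\be \label{qed}
\ve\simeq\frac{g^2B}{12\pi^2m^2}\approx 6\times10^5\left(\frac{1\,{\rm m}}{R}\right).
\ee
We keep $\ve$ general, and use \eqref{qed} only for numerical estimates.

\subsection{Alfv\'en waves and gravitons}

An Alfv\'en wave carries momentum around the sphere, so it mixes with the axial graviton. The mixing is a special case of the equations in \cite{NYS}, and it is simple to derive directly. Let $x^i$ be coordinates on AdS$_2$ and $x^a$ coordinates on the unit sphere. Take a normalized real harmonic $Y$, with $L=l(l+1)$, and perturb by
\be
dx^a\to dx^a+n_i\,dx^i\,\epsilon^{ab}\p_bY \quad\text{in the metric},\qquad \delta A=a_i\,dx^i\,Y .
\ee
The vector $X^a=\epsilon^{ab}\p_bY$ has $\int X^2=L$ and $\int(\nabla_{(a}X_{b)})^2=L(L-2)/2$. In the shifted frame the mixed components of the field strength are $-(a_i+Qn_i/2)\p_aY$. Integrating over the sphere gives
\be
\mathcal L_2=-\frac{R^4L}{64\pi G}n_{ij}n^{ij}-\frac{R^2L(L-2)}{32\pi G}n_in^i-\frac{\ve R^2}{4g^2}a_{ij}a^{ij}-\frac{L}{2g^2}\Big(a_i+\frac Q2n_i\Big)^2,
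\ee
where $n_{ij}$ and $a_{ij}$ are the two-dimensional field strengths. After canonical normalization we have two Proca fields, whose squared mass matrix in units of $1/R^2$ is
\be \label{M}
\mathcal M=\begin{pmatrix}L+2&2\sqrt{L/\ve}\\ 2\sqrt{L/\ve}&L/\ve\end{pmatrix},\qquad \det\mathcal M=\frac{L(L-2)}{\ve}.
\ee
A two-dimensional Proca field $A_i$ of mass $M$ is dual to a scalar $\psi=\star dA/M$ of the same mass. The two have the same null energy, $M^2(k\cdot A)^2=(k\cdot\p\psi)^2$. Each eigenvalue $\mu^2$ of \eqref{M} thus gives a free scalar, and we write
\be
\mu^2=\Delta(\Delta-1),\qquad \Delta=1+\delta .
\ee

For $\ve=1$ the dimensions are $l$ and $l+2$, as in Einstein--Maxwell theory, and they decrease as $\ve$ increases. For $\ve\to\infty$ the eigenvalues tend to $0$ and $L+2$, in agreement with the result of \cite{Sad2} for massless carriers. The smaller eigenvalue $\mu_l^2$, for $l\geq2$, is the Alfv\'en mode. It is positive, and $\mu_l^2\simeq L/\ve$ for large $l$ and $\ve$. For $l=1$ the only propagating mode has $\mu^2=4+2/\ve$, and for $l=0$ there is none.

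The perturbations of opposite parity have $E_\parallel=0$. They keep their Einstein--Maxwell dimensions, $l$ and $l+2$ for $l\geq2$ and $3$ for $l=1$, and we include them as free scalars too. Every mode other than the Alfv\'en modes has $\Delta\geq2$.

We keep the harmonics with $l\leq n$, and set $N=(n+1)^2$. The effective theory requires $k_\perp^2\lesssim B$, that is $N\lesssim Q$. Two properties of the spectrum will be needed. Since $\det(\mathcal M-2)=L(L-4)/\ve-2L$, a mode with $\Delta<2$ occurs precisely when $l\geq2$ and $L<2\ve+4$. The number of these modes is
\be \label{N2}
N_2\simeq2\ve\quad\text{for }\ve\gg1,\qquad N_2=0\quad\text{for }\ve=1 .
\ee
Also $\mu_l^{-2}\leq{\rm tr}\,\mathcal M^{-1}\leq(\ve+1)(L+2)/L(L-2)$. Summing by partial fractions,
\be \label{sum}
\sum_{l=2}^n\frac{2l+1}{\mu_l^2}\leq(\ve+1)\left(H_n+H_{n+1}-\frac{4}{n(n+2)}-\frac76\right)<(\ve+1)\ln N .
\ee
Here $H_n$ is the harmonic number, and we used $H_n+H_{n+1}<2\ln(n+1)+2\gamma_E$ and $2\gamma_E<7/6$.

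\section{Wormhole in a single universe}
\label{geom}

We use the geometry of \cite{MMP,IR}. The throat is nearly AdS$_2\times S^2$,
\be
ds^2=\frac{R^2}{\sin^2\sigma}(-d\tau^2+d\sigma^2)+r^2d\Omega^2,\qquad \beta\leq\sigma\leq\pi-\beta,
\ee
with $r\approx R$. The asymptotic time is $t=\ell\tau$, which defines the length $\ell$. At each end the throat is matched to a nearly extremal Reissner--Nordstr\"om mouth, in which $r-R=R^2|\cot\sigma|/\ell$. We match at a fixed radius $r=R+R^2/b$, so that
\be
\tan\beta=b/\ell .
\ee
The length $b$ is a fixed multiple of $R$; the cutoff in \cite{IR} corresponds to $b=R$. We consider only long throats, $\ell\geq10b$.

By the exterior we mean everything outside the two matching spheres. It interacts with the throat through the values of the fields on those spheres. We assume that it does not appreciably change the geometry of the mouths, and that the combined system is in its ground state. As in \cite{IR}, the mouths are taken to be held in place by some external agent.

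The Einstein equations now reduce to one condition. Along a radial null geodesic with $k_t=-1$, the affine parameter is $\lambda=-(R^2/\ell)\cot\sigma$, and the Raychaudhuri equation is
\be
\frac{d^2r}{d\lambda^2}=-\frac GR\sum_{\rm modes}\langle(k\cdot\p\psi)^2\rangle .
\ee
In the two mouths $dr/d\lambda=\mp1$. Integrating across the throat and averaging over the two null directions, we find
\be \label{einstein}
\CC=\frac{2R^3}{G\ell},\qquad \CC\equiv-\sum_{\rm modes}\int_\beta^{\pi-\beta}d\sigma\,\sin^2\sigma\,\big\langle(\p_\tau\psi)^2+(\p_\sigma\psi)^2\big\rangle .
\ee
This is the condition for an extremum of the energy used in \cite{MMP,IR},
\be \label{energy}
E=\frac{R^3}{G\ell^2}+E_C,\qquad \ell^2\frac{dE_C}{d\ell}=\CC .
\ee
A constant $\CC$ corresponds to the Casimir energy $E_C=-\CC/\ell$. We will check below that $E_C$ agrees with the usual functional determinant.

\section{Casimir energy for a general exterior}
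\label{cas}

We now compute the contribution of one mode to $\CC$. Let $\xi$ be the Euclidean frequency conjugate to $\tau$. On the half throat $I=[\beta,\pi/2]$, define even and odd solutions $u_\pm$ by
\be
u''=(\xi^2+V)u,\quad V=\frac{\mu^2}{\sin^2\sigma},\qquad u_\pm(\beta)=1,\quad u_+'(\tfrac\pi2)=u_-(\tfrac\pi2)=0 .
\ee
Both are non-negative and decreasing on $I$. We write $\|u\|^2=\int_Iu^2\,d\sigma$ and
\be
Z_\pm=-u_\pm'(\beta)=\int_I d\sigma\left(u_\pm'^2+(\xi^2+V)u_\pm^2\right).
\ee

Let $q_\pm=(\psi(\beta)\pm\psi(\pi-\beta))/\sqrt2$. The field on $I$ is the sum of $(q_+u_++q_-u_-)/\sqrt2$ and a part vanishing at both ends of the throat. The action is quadratic in the throat, so the second part decouples and has the Dirichlet propagator. All dependence on the exterior is then contained in the two-point function of the $q$'s, even if the exterior is interacting. We call its diagonal entries $S_\pm(\xi)$. They are non-negative, by the spectral representation. For a linear exterior with Euclidean action $\frac12qKq$, they are diagonal entries of $(K+Z)^{-1}$. The kernel $K(\xi)$ may mix different modes and parities.

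To renormalize we subtract the $SL(2)$ invariant vacuum, whose null energy vanishes by symmetry. In that state the exterior is the rest of AdS$_2$, so $S^0_\pm=1/(K^0+Z_\pm)$, where $K^0$ is the logarithmic derivative at $\beta$ of the normalizable solution on $(0,\beta)$. That solution is convex and vanishes at zero, so $K^0\geq1/\beta$.

The Dirichlet parts cancel in the difference, and terms mixing the two parities drop out of \eqref{einstein}. Replacing $\p_\tau\p_{\tau'}$ by $-\xi^2$, we obtain
\be \label{C}
\CC_{\rm mode}=\frac1\pi\int_0^\infty d\xi\sum_{p=\pm}(S_p-S^0_p)\,w_p,\qquad w_p=\int_Id\sigma\,\sin^2\sigma\,(\xi^2u_p^2-u_p'^2).
\ee
A static expectation value for $\psi$ would only lower $\CC$, so we set it to zero.

\subsection{Properties of the mode functions}

The combination $P=\xi^2u^2-u'^2$ obeys $P'=-V(u^2)'\geq0$. Since $V$ decreases on $I$, it follows that $P(\frac\pi2)-Vu^2\leq P\leq P(\frac\pi2)$. Using $\int_I\sin^2\sigma\,d\sigma\leq\pi/4$,
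\be \label{w}
\begin{split}
-\mu^2\|u_+\|^2&\leq w_+\leq\tfrac\pi4\xi^2u_+(\tfrac\pi2)^2,\\
-\mu^2\|u_-\|^2-\tfrac\pi4u_-'(\tfrac\pi2)^2&\leq w_-\leq0 .
\end{split}
\ee

Next let $y=\frac\pi2-\sigma$, let $h=\frac\pi2-\beta>1.47$, and set $v=u_+/u_+(\frac\pi2)$. Sturm comparison with the massless equation gives
\be \label{comp}
v\geq\cosh\xi y,\qquad \|v\|^2\geq\frac{\sinh2\xi h}{4\xi},\qquad |u_-'(\tfrac\pi2)|\leq\frac{\xi}{\sinh\xi h}.
\ee
The function $(\sin\sigma)^{-\delta}$ is an even solution with $\xi^2=-\delta^2$. Comparing with it, and using it to complete the square in $Z_\pm$, we find
\begin{gather}
u_-\leq u_+\leq\left(\frac{\sin\beta}{\sin\sigma}\right)^\delta, \label{power}\\
Z_\pm=\delta\cot\beta+\int_Id\sigma\left[(u_\pm'+\delta\cot\sigma\,u_\pm)^2+(\xi^2+\delta^2)u_\pm^2\right]. \label{square}
\end{gather}
The first term in \eqref{square} will be central in what follows. It is a restoring force on the boundary value of the field, of strength $\delta/b$ in physical units, and it does not weaken as the throat gets longer.

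Finally, the equation of motion implies
\be
\left[\sin\sigma\cos\sigma\,\big(u'^2-(\xi^2+V)u^2\big)-uu'\right]'=2\sin^2\sigma\,P-2\xi^2u^2 .
\ee
Integrating over $I$, with $\p_\xi Z=2\xi\|u\|^2$ and $\p_\beta Z=Z^2-\xi^2-V(\beta)$, gives
\be \label{wZ}
2w_\pm=\left(\xi\p_\xi-1-\sin\beta\cos\beta\,\p_\beta\right)Z_\pm .
\ee
The right-hand side is $\ell^2\p_\ell(Z_\pm/\ell)$ at fixed $b$ and fixed physical frequency $\omega=\xi/\ell$. For a fixed linear exterior, the $S_p$ term in \eqref{C} is therefore $\ell^2\p_\ell$ of $\frac1{2\pi}\int_0^\infty d\omega\ln\det[(K+Z)/\ell]$, as anticipated in \eqref{energy}.

\subsection{The reference state}

The $S^0$ term in \eqref{C} is what would remain if the throat were closed off by Dirichlet walls. We need to show that it is small, uniformly in the mass. By \eqref{w}, it is at most
\be \label{ref}
\frac{\mu^2}\pi\int_0^\infty d\xi\sum_pS^0_p\|u_p\|^2+\frac14\int_0^\infty d\xi\,S^0_-\,u_-'(\tfrac\pi2)^2 .
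\ee
Since $S_-^0\leq\beta$, \eqref{comp} bounds the second term by $\pi^2\beta/24h^3<0.13\,\beta$.

In the first term, we bound one factor of $u_p$ by \eqref{power}. What remains is $\sum_pS_p^0u_p(\sigma)=2G_\xi(\beta,\sigma)$, where $G_\xi$ is the AdS$_2$ propagator. As $V\geq0$, this is smaller than the massless Dirichlet propagator on $(0,\pi)$. Hence
\be
\frac1\pi\int_0^\infty d\xi\,G_\xi(\beta,\sigma)\leq\frac1{2\pi}\ln\frac{z+1}{z-1}\leq\frac1{\pi\sqrt{z^2-1}},\qquad z=\frac{\tan(\sigma/2)}{t_\beta},
\ee
with $t_\beta=\tan(\beta/2)$.

Now $\sin\sigma/\sin\beta=z(1+t_\beta^2)/(1+t_\beta^2z^2)$ lies between $\sqrt z$ and $z$. The lower bound holds because $\sqrt z(1+t_\beta^2)-1-t_\beta^2z^2$ is concave, and is non-negative at the endpoints $z=1$ and $z=1/t_\beta$. The upper bound gives $d\sigma=\sin\sigma\,dz/z\leq\sin\beta\,dz$. The first term of \eqref{ref} is thus at most
\be
\frac{2\mu^2\sin\beta}\pi\int_1^\infty\frac{z^{-\delta/2}\,dz}{\sqrt{z^2-1}}=\frac{\mu^2\sin\beta}{\sqrt\pi}\,\frac{\Gamma(\frac\delta4)}{\Gamma(\frac\delta4+\frac12)}\leq\frac{2\Delta\sqrt{\Delta+1}}{\sqrt\pi}\sin\beta,
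\ee
where we used $\Gamma(x+\frac12)\leq\sqrt x\,\Gamma(x)$ with $x=\frac\delta4+\frac12$. The two terms together are less than $2\Delta^{3/2}\tan\beta$. Combining this with \eqref{w}, for any exterior we have
\be \label{master}
\CC_{\rm mode}\leq\frac14\int_0^\infty d\xi\,\xi^2u_+(\tfrac\pi2)^2\,S_+(\xi)+2\Delta^{3/2}\frac b\ell .
\ee

\section{Bounds on the wormhole}
\label{bounds}

To bound $\CC$ we now only need to bound $S_+$. When we sum over modes, terms like the last one in \eqref{master} will be collected in
\be
\eta=\frac{3Gb}{2R^3}\sum_{\rm modes}\Delta^{3/2}\leq\frac{6Gb}{R^3}N(n+2)^{3/2}.
\ee
Even for $N\sim Q$ this is of order $g^2Q^{-1/4}b/R$, which is negligible.

\subsection{Passive exteriors}

We call a linear exterior passive if its Euclidean action is non-negative by itself, $K+K^\dagger\geq0$. This includes periodic boundary conditions, which are $K_+=0$, $K_-=\infty$. It includes propagation through any region with $m_{\rm eff}^2\geq0$, such as the dipole region of \cite{IR}. It also allows radiation to infinity, and any arrangement of media whose permittivity and permeability are positive at imaginary frequency. Positivity of this kind was used in \cite{RKE} to constrain Casimir forces between bodies.

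Let $e$ be the unit vector for one even channel, and let $x=(K+Z)^{-1}e$. Then
\be
S_+={\rm Re}\,\langle(K+Z)x,x\rangle\geq Z_+|\langle e,x\rangle|^2\geq Z_+S_+^2,
\ee
so $S_+\leq1/Z_+$. The same argument applies to an odd channel.

We have $Z_+/u_+(\frac\pi2)^2=v\,\p_yv$, evaluated at $y=h$. Both $V$ and $\cosh\xi y$ increase with $y$, so Chebyshev's integral inequality gives
\be
\p_yv\big|_h\geq\int_0^hdy\,V\cosh\xi y\geq\mu^2\cot\beta\,\frac{\sinh\xi h}{\xi h}.
\ee
The first term in \eqref{master} is therefore at most
\be \label{passmode}
\frac{h\tan\beta}{2\mu^2}\int_0^\infty\frac{\xi^3\,d\xi}{\sinh2\xi h}=\frac{\pi^4\tan\beta}{256h^3\mu^2}<\frac{b}{8\mu^2\ell}.
\ee
For modes with $\Delta\geq2$ this is less than $\Delta^{3/2}b/\ell$, and for the Alfv\'en modes we use \eqref{sum}. The length then cancels from \eqref{einstein}. We conclude that \emph{a wormhole with a passive exterior, of any length $\ell\geq10b$, requires}
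\be \label{passive}
(1-\eta)\frac{R^3}{G}\leq\frac{b}{16}(\ve+1)\ln N .
\ee
With the value of $\ve$ used in \cite{IR}, this becomes
\be
Q^3\lesssim\frac bR\,\ln N\;\frac{g^6}{512\pi^4m^2G},
\ee
which is their estimate multiplied by $(b/R)\ln N$. For $R=1$ m and $b\sim R$, \eqref{passive} fails by about sixty-three orders of magnitude. A different gapped UV completion would have to raise $\ve$ by this factor to make a difference.

\subsection{Arbitrary exteriors}

If we drop passivity, the response of the throat is still limited by the canonical commutation relations. For $\psi_f=\int f\psi\,d\sigma$ with $f$ supported in the throat, we have the sum rule
\be
\sum_k2\omega_k|\langle k|\psi_f|0\rangle|^2=\langle[\psi_f,[H,\psi_f]]\rangle=\int f^2d\sigma ,
\ee
whatever the exterior Hamiltonian is. The Euclidean correlator of $\psi_f$ is the same sum with each term divided by $\omega_k^2+\xi^2$, so it is at most $\int f^2/\xi^2$.

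Take $f$ to be the even extension of $u_+/\sqrt2$, so that $\int f^2=\|u_+\|^2$. The correlator is then $S_+\|u_+\|^4$ plus a non-negative Dirichlet part. Hence
\be
S_+\leq\frac1{\xi^2\|u_+\|^2}.
\ee
By \eqref{comp}, the first term of \eqref{master} is at most
\be \label{any}
\frac14\int_0^\infty\frac{d\xi}{\|v\|^2}\leq\int_0^\infty\frac{\xi\,d\xi}{\sinh2\xi h}=\frac{\pi^2}{16h^2}<\frac3{10}.
\ee
For massless fields, a bound of this order also follows from the quantum inequality of \cite{Flanagan}.

For $\Delta\geq2$ we can do much better. The even solution for $\mu^2=2$ is $\cosh\xi y+\tan y\,\sinh(\xi y)/\xi$, and this is a lower bound on $v$ whenever $\mu^2\geq2$. Keeping only $y>\pi/4$ in the norm, and using $\cot\beta\geq10$,
\be
\|v\|^2\geq\left(\cot\beta-1-\frac\pi4\right)\frac{\sinh^2(\pi\xi/4)}{\xi^2}\geq0.82\,\cot\beta\;\frac{\sinh^2(\pi\xi/4)}{\xi^2}.
\ee
The left-hand side of \eqref{any} is then less than $1.1\tan\beta<\Delta^{3/2}b/\ell$.

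Summing over modes and using \eqref{einstein}, we conclude that \emph{for any exterior in its ground state, linear or not,}
\be \label{length}
N_2\,\ell\geq\frac{20}{3}(1-\eta)\frac{R^3}{G}.
\ee
In Einstein--Maxwell theory $N_2=0$, so ordinary photons and gravitons cannot support such a wormhole however the mouths are coupled. With Alfv\'en waves, \eqref{N2} gives $\ell\gtrsim10R^3/3G\ve$. We next show that this scaling can be attained.

\section{Wormhole with critical boundary conditions}
\label{crit}

The obstruction in the passive case is the restoring force in \eqref{square}. It pins the boundary value of each Alfv\'en mode, and so hides one mouth from the other. We can try to cancel it with an attractive potential outside.

For each mode with $\delta<1/6$, let us join the two ends of the throat by a channel of physical length $d$, in which $(\p_t^2-\p_x^2-\kappa^2)\psi=0$. The field and its derivative are continuous at the junctions. This coupling is local, and it is causal if $d$ is at least the separation of the mouths. The remaining modes are given any passive exterior. The kernel of the channel is
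\be
K_+=\ell\nu\tanh\frac{\nu d}2,\qquad K_-=\ell\nu\coth\frac{\nu d}2,\qquad \nu^2=\frac{\xi^2}{\ell^2}-\kappa^2 .
\ee
We fix $\kappa$, for each $l$, by
\be \label{tune}
\kappa\tan\frac{\kappa d}2=\frac\delta b,\qquad 0<\kappa d<\pi .
\ee
This condition does not involve $\ell$. It sets $K_+(0)=-\delta\cot\beta$ and $K_-(0)>0$, and both kernels increase with $\xi^2$. From \eqref{square},
\be \label{pos}
K_++Z_+\geq(\xi^2+\delta^2)\|u_+\|^2>0,\qquad K_-+Z_->0 .
\ee
The channel by itself has no negative Dirichlet mode, since $\kappa d<\pi$. Thus, although the exterior is not passive, the field has no growing mode for any $\ell$.

\subsection{Casimir energy}

We now take $\ell\to\infty$ at fixed $b$ and $d$. The even solution is
\be
v=(\sin\sigma)^{-\delta}\,{}_2F_1\!\left(\frac{-\delta+i\xi}2,\frac{-\delta-i\xi}2;\frac12;\cos^2\sigma\right).
\ee
Near the boundary, $v=A_0\sigma^{-\delta}+A_1\sigma^{1+\delta}$, with relative corrections of order $\sigma^2$ to each term. The standard connection formula gives
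\be
A_0=\frac{\sqrt\pi\,\Gamma(\frac12+\delta)}{|\Gamma(\frac{1+\delta+i\xi}2)|^2},\qquad A_1=\frac{\sqrt\pi\,\Gamma(-\frac12-\delta)}{|\Gamma(\frac{-\delta+i\xi}2)|^2}.
\ee
It follows that $Z_+=\delta\cot\beta+\beta^{2\delta}\Lambda(\xi)+O(\beta)$, where
\be
\Lambda=-(1+2\delta)\frac{A_1}{A_0}=\frac{2\Gamma(\frac12-\delta)}{\Gamma(\frac12+\delta)}\left|\frac{\Gamma(\frac{1+\delta+i\xi}2)}{\Gamma(\frac{-\delta+i\xi}2)}\right|^2 .
\ee
This expansion comes from a convergent series, and may be differentiated.

The term $\delta\cot\beta$ is annihilated by the operator in \eqref{wZ}. It also cancels in $K_++Z_+$, since $K_+=-\delta\cot\beta+O(\xi^2d/\ell)$. As $2\delta<1$, the terms of order $\beta^{2\delta}$ dominate in both $w_+$ and $1/S_+$, and at fixed $\xi$
\be
S_+w_+\to\frac12\left(\frac{\xi\Lambda'}\Lambda-1-2\delta\right).
\ee
We may take this limit inside the integral, because \eqref{w}, \eqref{comp} and \eqref{pos} give the uniformly integrable bound
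\be \label{dom}
|S_+w_+|\leq\frac{\pi\xi}{\sinh2\xi h}+\frac{\mu^2}{\xi^2+\delta^2}.
\ee

Every other channel, and the reference state, has $S_p\leq1/Z_p$. By \eqref{square} the bound \eqref{dom} still applies to these, with an extra integrable term $\pi\xi^2\tan\beta/(4\delta\sinh^2\xi h)$ in the odd case. At fixed $\xi$, $w_p$ stays bounded while $Z_p\geq\delta\cot\beta$ diverges. These contributions therefore vanish in the limit.

We are left with the tuned even channel. Integrating by parts,
\be
\CC_{\rm mode}\to c=-\frac1{2\pi}\int_0^\infty d\xi\,\ln\frac{\Lambda}{\Lambda_\infty\xi^{1+2\delta}}=\frac1\pi\left[J\Big(-\frac\delta2\Big)-J\Big(\frac{1+\delta}2\Big)\right].
\ee
Here $\Lambda_\infty\xi^{1+2\delta}$ is the large-$\xi$ form of $\Lambda$, and
\be
J(a)=\int_0^\infty ds\,\ln\frac{|\Gamma(a+is)|^2}{2\pi s^{2a-1}e^{-\pi s}}.
\ee
For $a>0$, Stirling's formula gives
\be
J'(a)=\lim_{T\to\infty}\left[2\,{\rm Im}\ln\Gamma(a+iT)-2T\ln T+2T\right]=\pi\left(a-\tfrac12\right),
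\ee
so $J=\frac\pi2a(a-1)+{\rm const}$. For $-1<a<0$, the recursion relation for the Gamma function gives $J(a)=J(a+1)-\pi|a|$. Thus
\be \label{c}
c=\frac{\delta^2-2\delta}8-\frac\delta2-\frac{\delta^2-1}8=\frac{1-6\delta}8=\frac{7-6\Delta}8 .
\ee
At $\delta=0$ the integral reproduces the energy $-1/8\ell$ found in \cite{IR} for a massless periodic scalar. The important point is that $c$ is independent of $\ell$ for massive fields as well, and is positive for $\Delta<7/6$.

The limiting boundary condition is $A_1=0$ for even modes and $A_0=0$ for odd modes. The even sector is thus in the alternate quantization \cite{BF,KW}, with frequencies $\delta,\,2-\delta,\,4-\delta,\ldots$. This is the infinite-coupling limit \cite{Witten} of a double-trace term $(O_L+O_R)^2$. The scaling $\ell^{-2\Delta}$ found in \cite{IR} describes the weak-coupling limit, which is why this solution did not appear there.

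\subsection{The wormhole}

Summing over the tuned modes, $\CC(\ell)$ tends to
\be
C=\sum_{l\geq2,\ \delta_l<1/6}(2l+1)\,\frac{1-6\delta_l}8 .
\ee
From \eqref{M}, the $l=2$ modes enter this sum once $\ve>15.1$. For large $\ve$ the density of modes is $\ve\,d\mu^2=\ve(1+2\delta)\,d\delta$, so
\be
C\simeq\frac\ve8\int_0^{1/6}d\delta\,(1+2\delta)(1-6\delta)=\frac{5\ve}{432}.
\ee

Now take $R^2/G$ large, with $\ve$, $n$, $b/R$ and $d/R$ fixed, and let $\ell_*=2R^3/GC$. From \eqref{energy}, $\ell^2\,dE/d\ell=\CC-C\ell_*/\ell$. For any fixed $0<\gamma<1$, this is negative at $(1-\gamma)\ell_*$ and positive at $(1+\gamma)\ell_*$ once $R^2/G$ is large enough. So \emph{there is a solution of \eqref{einstein} which is a local minimum of the energy}, with
\be
\ell\simeq\frac{2R^3}{GC}\simeq\frac{864}5\frac{R^3}{G\ve},\qquad E\simeq-\frac{GC^2}{4R^3}.
\ee
This is the result \eqref{main}. It exceeds the lower bound \eqref{length} by a factor of about $52$.

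The binding energy in units of $1/\ell$ is $C/2$, so the solution is semiclassical when $C\gg1$. Using \eqref{qed}, a throat with $R=1$ m has $C\approx7\times10^3$ and $\ell\approx10^{66}$ m. For $R=100$ m we get $C\approx70$ and $\ell\approx10^{74}$ m, and $C$ falls to order one at a few kilometres. For all these radii $mR\gg1$, the tuned modes have $k_\perp^2\ll B$, and the field is below the threshold for electroweak condensation, which is reached at $R\approx3$ cm \cite{Mald}. In contrast to the small wormholes of \cite{IR}, these solutions lie where the effective theory applies.

The construction has serious limitations. The coupling is specified by hand, as in \cite{GJW,MQ}. Its sign is that of a negative capacitance, stabilized by being placed in series with the positive capacitance of the throat. That mechanism is familiar in ferroelectrics \cite{SD}, but we have no realization of it at these field strengths. The two sides of \eqref{tune} must agree to better than $b^{-1}(b/\ell)^{1+2\delta}$, so corrections to the throat near the matching spheres would have to be absorbed into $\kappa$. Self-interactions of the modes, which we have neglected as in \cite{IR}, are relevant at the critical point and would need further tuning. We have not analysed this, and our existence result is a statement about the free-field approximation. We have also omitted electron and neutrino loops around the wormhole. For $mR\gg1$ these fields have $\Delta\geq3/2$, and we expect them to be unimportant, but our bounds do not cover them.

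Within this approximation, the question posed in \cite{IR} has a definite answer. Alfv\'en waves can hold open a large stable wormhole, but only if the exterior is not passive. Whatever the exterior is, \eqref{length} and \eqref{qed} require $\ell\gtrsim10^{64}\,(R/1\,{\rm m})^4$ m, which for any macroscopic throat is far beyond our cosmological horizon. It would be interesting to extend the sum rule argument to fermions, and to see whether the critical point survives interactions.

\end{document}
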